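\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Critical aging of an $O(n)$ ferromagnet from an ordered state beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the theory of an $O(n)$ ferromagnet relaxing at criticality from a completely
ordered state to second order in $\varepsilon=d-2$. Using rotational symmetry we show that
the limiting fluctuation-dissipation ratio of the transverse magnetization equals
$d/(d+2-\eta)$ up to a remainder which starts at two loops, and we evaluate its leading
term in closed form. We also obtain the first and second order terms of the longitudinal
ratio, which at finite $n$ was known only to zeroth order in $\varepsilon$. The two ratios
differ already at first order. The transverse response function is computed to two loops
and is found to violate local scale invariance.
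\end{abstract}

\maketitle

A ferromagnet brought suddenly to its critical temperature never equilibrates. Its
correlation function $C(t,s)$ and response function $R(t,s)$ keep a separate dependence on
the waiting time $s$ and the observation time $t$. This aging is characterized by the
fluctuation-dissipation ratio (FDR) $X=TR/\partial_sC$ \cite{ckp}, whose limit $X^\infty$
for $t\gg s\to\infty$ is universal \cite{godreche,review}. For a disordered initial state
the two-loop value has long been available \cite{cg02}. A magnetized initial state belongs
to a different universality class \cite{garriga,as06}. Fedorenko and Trimper \cite{ft}
studied it with the non-linear $\sigma$ model in $d=2+\varepsilon$ dimensions and found
\begin{equation}
X^\infty=\frac12+\frac{n-1}{8(n-2)}\,\varepsilon+O(\varepsilon^2),\qquad
\mathcal X^\infty=\frac12+O(\varepsilon) \label{old}
\end{equation}
for the transverse and the longitudinal magnetization, respectively. They left the
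correction to $\mathcal X^\infty$ open, and suggested that the response departs from local
scale invariance (LSI) \cite{henkel} at order $\varepsilon^2$. Later work gave the FDRs to
first order in $4-d$ for the Ising \cite{cgk} and $O(n)$ \cite{cg07} models. The limit
$n=\infty$ has been solved both for the transverse modes, where $X^\infty=d/(d+2)$
\cite{as06,cg07}, and for the longitudinal one \cite{as06,as08}. As far as we know, no FDR
for this initial state has been calculated beyond one loop at finite $n$.

In this paper we obtain both ratios to order $\varepsilon^2$, Eqs.~(\ref{XT}) and
(\ref{XL}), together with the two-loop response function (\ref{f}). The setting is
renormalized perturbation theory, and we take the renormalizability of the model and the
short-time expansion from Refs.~\cite{bausch,janssen,ft}. The order parameter
$\mathbf s=(\sigma,\bm\pi)$ is an $n$-component unit vector with the Hamiltonian
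$\frac12\int d^dx\,(\nabla\mathbf s)^2$, and $\sigma=1$ at $t=0$. We set the Onsager
coefficient to one and use dimensional regularization. The relaxational dynamics (model A)
is then a diffusion with drift $\nabla^2\mathbf s+(\nabla\mathbf s)^2\mathbf s$. Its
generator obeys $\mathcal L(FF')=F\mathcal LF'+F'\mathcal LF+2T\Gamma(F,F')$, where
\begin{equation}
\Gamma(F,F')=\int d^dx\,(\delta^{ab}-\pi^a\pi^b)
\frac{\delta F}{\delta\pi^a}\frac{\delta F'}{\delta\pi^b}.
\end{equation}
We write $P_\tau=e^{\tau\mathcal L}$ and $M(t)=\langle\sigma\rangle$, and denote
covariances by $\langle F;F'\rangle$. Averages and covariances of extensive quantities are
per unit volume, with the infinite volume limit taken first. The free correlator of $\bm\pi$
is $C_k(t,s)=T(e^{-k^2|t-s|}-e^{-k^2(t+s)})/k^2$. Let $m=n-2>0$ and let $g$ be the minimally
subtracted coupling, equal to $T/2\pi$ at lowest order. At the fixed point
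\cite{brezin,bausch}
\begin{equation}
g=\frac{\varepsilon}{m}-\frac{\varepsilon^2}{m^2}+O(\varepsilon^3),\qquad
\eta=g-mg^2+O(g^3),\qquad z=2+O(g^2), \label{fp}
\end{equation}
and $2\beta/\nu=d-2+\eta$.

Let us first separate the part of the FDR which is fixed by the exponents. The global
observables are $B=\int d^dx\,\pi^1$ and $B_\parallel=\int d^dx\,\sigma$. The transverse
functions are $C=\langle B(t);B(s)\rangle$ and $R=\langle\Gamma(P_{t-s}B,B)\rangle$, the
last average being taken at time $s$. Along a trajectory $P_{t-s}B$ is a martingale in $s$,
so It\^o's formula gives the known relation \cite{ckp,lippiello}
\begin{equation}
\partial_sC=2TR+\langle B(t);\mathcal LB(s)\rangle . \label{ito}
\end{equation}
The same holds for the longitudinal functions $\mathcal C$ and $\mathcal R$. For $s\ll t$
an insertion at time $s$ can be expanded in operators at the initial time. The leading
transverse vector is the response field $\tilde{\bm\pi}_0$, which at zero momentum rotates
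the initial state. The leading scalar is $\tilde{\bm\pi}_0^2$, which shifts the origin of
time. This yields the scaling laws \cite{ft,cgk,cg07}
\begin{equation}
M\propto t^{-\beta/\nu z},\qquad C\propto M(t)\,s^{\kappa},\qquad
\mathcal C\propto\dot M(t)\,s^{\kappa+1},\qquad \kappa=\frac{d-\beta/\nu}{z}. \label{scal}
\end{equation}
We subtract the mean relaxation rate from the drift and define
\begin{equation}
E=\mathcal LB-\frac{\dot M}{M}B,\qquad
\rho=\lim_{t\to\infty}\frac{s\,\langle B(t);E(s)\rangle}{\langle B(t);B(s)\rangle}.
\label{rho}
\end{equation}
Replacing $B$ by $B_\parallel$ defines $E_\parallel$ and $\rho_\parallel$. By
Eq.~(\ref{ito}) both numbers are ratios of renormalized quantities. Substituting
Eq.~(\ref{scal}) in Eq.~(\ref{ito}) we get, to all orders,
\begin{equation}
X^\infty=\frac{d-z\rho}{d+2-\eta},\qquad
\mathcal X^\infty=\frac{d+z-z\rho_\parallel}{d+2-\eta+2z}. \label{exact}
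\end{equation}

We now show that symmetry removes the one-loop term of $\rho$. The rotation
$\mathcal G=\int d^dx\,\sigma\,\delta/\delta\pi^1$ commutes with $\mathcal L$, and
$\mathcal GB=B_\parallel$, $\mathcal GB_\parallel=-B$. Hence
\begin{equation}
\mathcal GE=E_\parallel,\qquad \mathcal GE_\parallel=-E,\qquad
\langle E_\parallel\rangle=0 . \label{ward}
\end{equation}
The short-time expansion ensures the existence of the martingale
\begin{equation}
N_u=\lim_{t\to\infty}P_{t-u}B/M(t),
\end{equation}
which measures the final rotation of the magnetization expected from the configuration at
time $u$. The functional $\mathcal GN_u=\lim P_{t-u}B_\parallel/M(t)$ is a constant, since
scalar perturbations decay as $\dot M/M$. We split the gradient of $N$ into a rotation and
a remainder,
\begin{equation}
\Gamma(N,F)=\omega\,\mathcal GF+\mathcal VF,\qquad
\mathcal VF=\int d^dx\,\mathcal V^c\frac{\delta F}{\delta\pi^c},\qquad
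\mathcal V^c=(\delta^{cb}-\pi^c\pi^b)\frac{\delta N}{\delta\pi^b}-\omega\sigma\delta^{c1},
\end{equation}
and fix $\omega(u)=1+O(T)$ by the condition $\langle\mathcal V^c\rangle=0$. For a
functional $F$ at time $s$ put $F_u=P_{s-u}F$. The initial state is not random, so
$\langle N_s;F\rangle=2T\int_0^sdu\,\langle\Gamma(N_u,F_u)\rangle$. Since
$\langle\mathcal GF_u\rangle$ does not depend on $u$, this becomes
\begin{equation}
\langle N_s;F\rangle=v(s)\langle\mathcal GF\rangle+D_s[F],\qquad
v=2T\int_0^s du\,\omega,\qquad
D_s[F]=2T\int_0^sdu\,\langle\mathcal V F_u\rangle . \label{D}
\end{equation}
For $F=E$ the first term vanishes by Eq.~(\ref{ward}). For any odd $F$, the average
$\langle\mathcal VF\rangle$ is a covariance of two functionals which are even in $\bm\pi$.
It is therefore of order $T^2$, and its leading term involves only tree-level kernels.

To write these kernels, take momenta with $k_1+k_2+k_3=0$ and introduce
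\begin{equation}
a_i=k_i^2,\quad S=\sum_ia_i,\quad x_i=\frac{a_i}{S},\quad y_i=1-2x_i,\quad
e_i(u)=e^{-2a_iu},\quad C_i(u)=T\,\frac{1-e_i(u)}{a_i}.
\end{equation}
The symbol $\int_k$ denotes integration over all independent momenta. The third derivative
of our odd functionals with respect to $\pi^a_{k_1},\pi^b_{k_2},\pi^c_{k_3}$ has the form
$f_1\delta^{bc}\delta^{a1}+f_2\delta^{ac}\delta^{b1}+f_3\delta^{ab}\delta^{c1}$, which we
represent by the vector $f=(f_1,f_2,f_3)$. Contracting two such tensors gives
$m\,f\cdot f'+\sum_if_i\sum_jf'_j$. The kernel of
$\mathcal LB=\int d^dx\,\pi^1(\nabla\mathbf s)^2$ is $Sy$. Free evolution multiplies it by
$e^{-S\tau}$, so the kernel of $P_\tau B$ is $(1-e^{-S\tau})y$ and that of $N$ is $y$. The
second derivative of $\mathcal V^c$ is thus $y+(-1,-1,1)=j^{(3)}$, where
$j^{(l)}_i=2(\delta_{il}-x_i)$. Its components add up to zero, and we obtain
\begin{equation}
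\langle\mathcal VF\rangle=\frac m2\int_kC_1C_2\;j^{(3)}\!\cdot f+O(T^3). \label{VF}
\end{equation}

We apply this to $E_u$, for which $f=Sy\,e^{-S(s-u)}$. With $\langle N_s;B\rangle=2Ts$ at
lowest order and $j^{(3)}\cdot y=4x_1(x_1-x_3)+4x_2(x_2-x_3)$,
\begin{equation}
\rho=\frac{D_s[E]}{2T}=4mT\int_0^sdu\int_k[1-e_1(u)]\,C_2(u)\,(x_1-x_3)\,e^{-S(s-u)} .
\end{equation}
The term without $e_1$ is odd under $1\leftrightarrow3$ and vanishes in every dimension.
The other term converges, so we may set $d=2$ and use
\begin{equation}
\int_ke^{-\sum_i\alpha_ia_i}=\frac1{16\pi^2U},\qquad
U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1 . \label{gauss}
\end{equation}
Writing $1/S$ and $C_2$ as integrals of exponentials gives $\alpha_3=\alpha>s-u$,
$\alpha_1=\alpha+2u$ and $\alpha<\alpha_2<\alpha+2u$. The factor $a_3-a_1$ turns $1/U$ into
$2u/U^2$. We integrate over $\alpha_2$ and substitute $\alpha=u(\xi-1)$:
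\begin{equation}
\rho=\int_0^sdu\int_{s-u}^\infty
\frac{4mg^2u^2\,d\alpha}{\alpha(3\alpha+4u)(\alpha+2u)(3\alpha+2u)}
=4mg^2\int_1^\infty\frac{\ln\xi\;d\xi}{(\xi^2-1)(9\xi^2-1)}=Kmg^2 ,
\end{equation}
where
\begin{equation}
K=\frac{\pi^2}{16}-\frac32\chi=0.11042,\qquad
\chi=\sum_{l\ge0}\frac{3^{-2l-1}}{(2l+1)^2}
=\frac{\mathrm{Li}_2(\frac13)-\mathrm{Li}_2(-\frac13)}2=0.337623 .
\end{equation}
Equations (\ref{fp}) and (\ref{exact}) now give the transverse FDR
\begin{eqnarray}
X^\infty&=&\frac{d}{d+2-\eta}\left[1-\frac{K\varepsilon^2}{n-2}+O(\varepsilon^3)\right]
\notag\\
&=&\frac12+\frac{n-1}{8(n-2)}\,\varepsilon
-\left[\frac{n^2-1}{32(n-2)^2}+\frac{K}{2(n-2)}\right]\varepsilon^2+O(\varepsilon^3).
\label{XT}
\end{eqnarray}
The prefactor alone accounts for the one-loop result (\ref{old}) and for the value
$d/(d+2)$ at $n=\infty$.

The same kernels determine the response function at all times. Let $\tau=t-s$ and
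$\zeta=\tau/t$. The response is the average derivative of $P_\tau B$ along the vector field
$\delta^{c1}-\pi^c\pi^1$. We again subtract the multiple of $\mathcal G$ which cancels the
mean of this field. Because $\langle\mathcal GP_\tau B\rangle=M(t)$, the subtracted part
contributes $M(t)$ times a function of $s$. The rest has the second derivative $(-1,-1,1)$
and is contracted with $(1-e^{-S\tau})y$. Absorbing the $\tau$-independent term in the
amplitude, we find $R\propto s^{(2-\eta-z)/z}(s/t)^{\beta/\nu z}f_R$ with
\begin{equation}
f_R=1+\int_kC_1(s)C_2(s)\,e^{-S\tau}\left(\frac{n-1}2-my_3\right)+O(g^3).
\end{equation}
In Eq.~(\ref{gauss}) we put $(\alpha_1,\alpha_2,\alpha_3)=\tau(p-1,q-1,1)$, so that
$U=\tau^2(pq-1)$ and $2<p,q<2/\zeta$. The integral without $y_3$ is
$\frac14g^2\iint dp\,dq/(pq-1)$. Applying $-\tau\partial_\tau$ at fixed $s$ to the integral
with $y_3$ gives $\frac12g^2\iint dp\,dq/(pq-1)^2$. Expansion in powers of $1/pq$ leads to
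\begin{eqnarray}
f_R&=&1+\frac{n-1}{8}g^2\left[\ln^2\zeta+\mathrm{Li}_2\Big(\frac14\Big)
-2\mathrm{Li}_2\Big(\frac\zeta4\Big)+\mathrm{Li}_2\Big(\frac{\zeta^2}4\Big)\right]\notag\\
&&-\frac{m}{2}g^2\int_\zeta^1\frac{d\zeta'}{\zeta'(1-\zeta')}
\ln\frac{(4-\zeta')^2}{3(4-\zeta'^2)}+O(g^3). \label{f}
\end{eqnarray}
For $s\ll t$ this is $1+(n+1)g^2(s/t)^2/18+\dots$, with no term linear in $s/t$. LSI allows
only a pure power of $1-s/t$, so it fails at order $\varepsilon^2$, as anticipated in
Ref.~\cite{ft}.

The opposite limit provides a check. For $\zeta\to0$, Eq.~(\ref{f}) gives
\begin{equation}
\ln f_R=\tfrac18(n-1)g^2\ln^2\zeta+\tfrac12mg^2\ln\tfrac43\,\ln\zeta+\mathrm{const}.
\label{logs}
\end{equation}
The product of the field and the response field at nearby times is dominated by the identity
and by the traceless part of $s^\alpha s^\beta$, whose dimension is $ng+O(g^3)$
\cite{brezin}. Thus $R$ and $\mathcal R$ are a common multiple of $\zeta^{(2-\eta-z)/z}$
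times $n-1+c\,\zeta^{ng/z}$ and $(n-1)(1-c\,\zeta^{ng/z})$, respectively. The one-loop
result $\mathcal R/R=-\frac12(n-1)g\ln\zeta$ \cite{ft} fixes $c=1+O(g^2)$. This form
reproduces the double logarithm in Eq.~(\ref{logs}). The single logarithm requires
$2-\eta-z+g=mg^2\ln\frac43$, that is $z=2+(1-\ln\frac43)\varepsilon^2/(n-2)$, which is the
known equilibrium result \cite{dominicis,bausch}.

We now turn to the longitudinal FDR. Only one scalar operator enters the short-time
expansion at leading order, so its correlation with the late observable cancels in
$\rho_\parallel$. We may therefore replace $B_\parallel(t)$ by $N_t^2$. It\^o's formula
gives
\begin{equation}
\langle N_t^2;F(s)\rangle=4T\int_0^sdu\,\langle N_u;\Gamma(N_u,F_u)\rangle
+2T\int_0^tdu\,\langle\Gamma(N_u,N_u);F(s)\rangle .
\end{equation}
The constancy of $\mathcal GN$ has two consequences. First,
$\mathcal G\Gamma(N,F_u)=\Gamma(N,\mathcal GF_u)$. Second, up to a constant $\Gamma(N,N)$ is
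the space integral of $\omega^2\bm\pi_\perp^2+\mathcal V^2$, where $\bm\pi_\perp$ consists
of the $m$ components other than $\pi^1$ and $\mathcal V^2$ is taken in the metric of the
sphere. We use Eq.~(\ref{D}) in the first integral and note that
$\partial_uD_u[\mathcal GF_u]=2T\langle\mathcal V\mathcal GF_u\rangle$. The result is the
exact decomposition
\begin{eqnarray}
\langle N_t^2;F(s)\rangle&=&v^2\langle\mathcal G^2F\rangle+2vD_s[\mathcal GF]
+4T\int_0^sdu\,D_u[\mathcal VF_u]\notag\\
&&+\,2T\int_0^tdu\,\Big\langle\int d^dx\,(\omega^2\bm\pi_\perp^2+\mathcal V^2)(u);F(s)
\Big\rangle . \label{NNF}
\end{eqnarray}
For $n=2$ the polar angle $\varphi$ is a free field, $N=\int d^dx\,\varphi$, $\omega=1$ and
$\mathcal V=0$. Only the first term then survives, and it vanishes for $F=E_\parallel$. The
coefficient of $g^L$ in $\rho_\parallel$ is a polynomial in $m$ of degree at most $L$, and
we have just seen that it has no constant term. Hence
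\begin{equation}
\rho_\parallel=mg\,(c_0+c_1\varepsilon)+mg^2(c_2+c_3m)+\dots\,. \label{struct}
\end{equation}
At the fixed point $c_1$ and $c_3$ enter only through their sum, which is determined by the
limit $n=\infty$. To find $c_0$ and $c_2$ it suffices to work to first order in $m$. At
this order the coupling is not renormalized, and the denominator of $\rho_\parallel$ may be
replaced by its value $-(2Ts)^2M(s)$ at $n=2$. We put $F=E_\parallel$, whose quadratic part
is $\int d^dx\,(\nabla\bm\pi)^2$, and treat the terms of Eq.~(\ref{NNF}) in turn. By
Eq.~(\ref{ward}), the second term contributes $2\rho=2Kmg^2$ to $\rho_\parallel$.

In the last term, symmetry allows us to replace $\bm\pi_\perp^2$ by $m\bm\pi^2/(n-1)$ and
then to set $n=2$, $\pi=\sin\varphi$. The Gaussian average gives
$\langle\int d^dx\,\pi^2(u);E_\parallel(s)\rangle=2M(u)^4M(s)\int d^dx\,(\nabla G)^2\cosh2G$,
where $G(x)$ is the Fourier transform of $C_k(u,s)$. To the required order $\cosh2G=1$ and
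$M(u)^4=1-2\int_kC_k(u,u)$. For $\mathcal V^2$ we need one contraction between the two
factors, since self-contractions are removed by $\langle\mathcal V^c\rangle=0$. Together
these contribute
\begin{equation}
-\frac m{Ts}\int_0^\infty du\int_{k_1}a_1C_{k_1}(u,s)^2
\left[1+\int_{k_2}\big(|j^{(3)}|^2-2\big)C_2(u)\right]. \label{last}
\end{equation}
Since $|j^{(3)}|^2=8(a_1^2+a_1a_2+a_2^2)/S^2\to2$ for $k_2\to\infty$, the ultraviolet
divergences cancel, as they must. In $d=2$ the angular average of $|j^{(3)}|^2$ is
$2(1+r)/\sqrt{1+r+r^2}$ with $r=a_2/a_1$, and
\begin{equation}
\int_0^\infty du\int_{k_1}a_1C_{k_1}(u,s)^2e^{-2ra_1u}
=Tgs\left[\frac{\ln(1+r)}r-\frac{r\ln r}{r^2-1}\right].
\end{equation}
Thus expression (\ref{last}) equals $-mg-mg^2J_1$. This gives $c_0=-1$, and
\begin{equation}
J_1=\int_0^\infty\frac{dr}r\left[\frac{1+r}{\sqrt{1+r+r^2}}-1\right]
\left[1-\frac{\ln(1+r)}r+\frac{r\ln r}{r^2-1}\right]
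=J_0+\ln3+\chi-\frac{3\pi^2}8 , \label{J1}
\end{equation}
where $J_0=\int_0^\infty dr\,\ln r/[(r-1)\sqrt{1+r+r^2}]$. The three terms in the second
bracket give $2\ln\frac43$, $\ln3-2\ln\frac43+\chi-\pi^2/8$ and $J_0-\pi^2/4$. For the
middle one we integrate by parts and substitute $\sqrt{1+r+r^2}=r+(1-x)/(1+x)$, which gives
\[
\int_0^\infty\frac{\ln(1+r)\,dr}{r\sqrt{1+r+r^2}}
=\int_0^{1/3}\frac{dx}x\ln\frac{(1+3x)(1-x)}{(1-3x)(1+x)}=\frac{\pi^2}4-2\chi .
\]

In the third term of Eq.~(\ref{NNF}) the cubic kernel of $\mathcal VF_u$ is
$2\sum_la_le_l(s-u)j^{(l)}$. With $Q_{il}=j^{(i)}\cdot j^{(l)}/4$, Eqs.~(\ref{D}) and
(\ref{VF}) give the contribution
\begin{equation}
mg^2J_2=-\frac{8m}s\int_0^sdu\int_0^udw\int_ke^{-S(u-w)}C_1(w)C_2(w)
\sum_lQ_{3l}\,a_le_l(s-u).
\end{equation}
The symmetric matrix $a_iQ_{il}a_l$ has zero row sums. After symmetrization in the three
momenta we can therefore replace $C_1C_2\sum_lQ_{3l}a_le_l$ by
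$-TQ_{12}C_3(w)[e_1(w)-e_2(w)][e_1(s-u)-e_2(s-u)]$. The time integrals form a convolution,
and $J_2$ does not depend on $s$. Taking the Laplace transform of $sJ_2$ at argument $2$ we
obtain the convergent integral
\begin{equation}
g^2J_2=16T^2\int_k\frac{Q_{12}\,(a_2-a_1)}{(2+S)(1+a_1)^2(1+a_2)(1+a_1+a_3)} .
\end{equation}
In $d=2$ the momenta with fixed $S$ fill a three-sphere. Its Hopf map gives
$y_i=\frac13-\frac23\bm\ell\cdot\mathbf b_i$, where $\bm\ell$ is uniform on the unit
two-sphere and the $\mathbf b_i$ are coplanar unit vectors at angles of $120^\circ$. The
measure is $S\,dS/48\pi^2$ times the average over $\bm\ell$, which we denote by a bar. With
$\xi=1+2/S$ and $2Q_{12}=y_1^2+y_1y_2+y_2^2-1$ we have
\begin{equation}
J_2=\frac23\int_1^\infty d\xi\,\frac{\xi-1}{\xi^2}Z(\xi),\qquad
Z=2\xi\;\overline{\left[\frac{y_1^3-y_1-y_2^3+y_2}{(\xi-y_1)^2(\xi^2-y_2^2)}\right]}.
\end{equation}
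Each $y_i$ is uniform on $[-\frac13,1]$. At fixed $y_1$ the means of $y_2$ and $y_2^2$ are
$(1-y_1)/2$ and $(1-y_1)(3+y_1)/8$. One Feynman parameter gives
\begin{equation}
\overline{\left[\frac1{(\xi_1-y_1)(\xi_2-y_2)}\right]}
=\frac3{4\Lambda}\ln\frac{b+2\Lambda}{b-2\Lambda},\qquad
\begin{array}{l}b=3\xi_1\xi_2-\xi_1-\xi_2+1,\\
\Lambda^2=\xi_1^2+\xi_1\xi_2+\xi_2^2-\xi_1-\xi_2 .\end{array}
\end{equation}
Polynomial division reduces $Z$ to these averages and their $\xi_1$ derivatives at
$\xi_1=\xi$, $\xi_2=\pm\xi$. With $\Lambda^2=3\xi^2-2\xi$ from now on, the result is
\begin{eqnarray}
Z&=&-\frac{3(3\xi^2-1)}{2\Lambda}\ln\frac{\Lambda+1}{\Lambda-1}
+\frac38\Big(\xi-1+\frac2{\xi^2}\Big)\ln\frac{\xi+1}{\xi-1}\notag\\
&&+\frac38\Big(9\xi+3-\frac2{\xi^2}\Big)\ln\frac{3\xi+1}{3\xi-1}
+\frac3\xi-\frac3{3\xi+1}.
\end{eqnarray}
For the first term we use
$(\xi-1)(3\xi^2-1)/\xi^2\Lambda=\partial_\xi(\Lambda+\Lambda/3\xi^2)-2/\Lambda$. The part
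$2/\Lambda$ yields $J_0$ on substituting $r=(\Lambda+1)/(\Lambda-1)$. With an upper cutoff
$\Xi$, the three logarithmic terms and the rational part of $Z$ contribute to $J_2$,
respectively,
\begin{eqnarray}
&&J_0-\tfrac83+4\ln\tfrac43-2\ln\Xi,\qquad
\tfrac56-\tfrac13\ln2-\tfrac18\pi^2+\tfrac12\ln\Xi,\notag\\
&&\tfrac12-\tfrac56\ln2-\tfrac32\ln\tfrac98-3\chi+\tfrac32\ln\Xi,\qquad
3-8\ln\tfrac43 .\notag
\end{eqnarray}
Their sum is $J_2=J_0+\ln3+\frac53-\frac{14}3\ln2-\pi^2/8-3\chi$. Both $J_0$ and $\ln3$
cancel in $c_2=2K-J_1+J_2$. Inserting the fixed point (\ref{fp}) in Eq.~(\ref{struct}) we
find
\begin{equation}
\rho_\parallel=-\varepsilon+\Big(c_1+c_3+\frac{K_\parallel}{n-2}\Big)\varepsilon^2,\qquad
K_\parallel=1+c_2=\frac83-\frac{14}3\ln2+\frac{3\pi^2}8-7\chi=0.7697 . \label{rhoL}
\end{equation}

It remains to determine $c_1+c_3$. For $n\to\infty$ the fluctuations of $\sigma$ and of the
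Lagrange multiplier are Gaussian, and their Fourier components decouple. The uniform
components obey the equations of the spherical model, which was solved by Annibale and
Sollich \cite{as06,as08} (the second paper corrects the FDR of the first). For completeness
we derive the value that we need. Consider $V$ sites, with $k^2$ standing for the lattice
dispersion. Let $Y_k$ be the squared amplitude of the mode $k\ne0$ divided by the squared
magnetization per site. By the constraint, $Y=1+\int_kY_k$ is the inverse squared
magnetization. The Lagrange multiplier cancels from these ratios. For large $V$ they have
the linear drift $-2k^2Y_k+2TY$, and $\Gamma(Y_k,Y_l)=4Y(Y_k\delta_{kl}+Y_kY_l/V)$. At
criticality $T\int_kk^{-2}=1$, so that $\mathcal N=\int_kY_k/2k^2$ has unit drift, and
$\phi(s)=\langle Y\rangle\propto s^{\varepsilon/2}$ for $2<d<4$. Solving the linear
equations gives
\[
P_\tau Y=\phi(\tau)+\int_k\gamma_k(\tau)Y_k,\qquad
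\dot\gamma_k+2k^2\gamma_k=\dot\phi,\qquad\gamma_k(0)=1 .
\]
For large $\tau$ we have $\gamma_k\simeq\dot\phi/2k^2$, so the late magnetization depends on
the earlier state only through $\mathcal N$. The semigroup property gives
$\int_k\gamma_k(\tau)\langle Y_k(u)\rangle=\phi(u+\tau)-\phi(\tau)$. The equation for
$\gamma_k$ then shows that the same integral with an extra factor $1/2k^2$ equals
$u\phi(\tau)+\Phi(u)+\Phi(\tau)-\Phi(u+\tau)$, where $\Phi(u)=\int_0^u\phi$. Hence
\begin{equation}
\langle\Gamma(\mathcal N,Y)\rangle=4s\phi(s)^2,\qquad
\langle\mathcal N;Y\rangle=8T\int_0^sdu\,\phi(u)
\left[u\phi(s)+\Phi(u)+\Phi(s-u)-\Phi(s)\right].
\end{equation}
Passing from $Y$ to the magnetization multiplies both by $-\frac12\phi^{-3/2}$, and we get
\begin{equation}
\frac1{\mathcal X^\infty_{n=\infty}}
=(d+6)\left[\frac1{d+2}-\frac1{d^2}+\frac{\mathrm B(d/2,d/2)}{2d}\right], \label{sph}
\end{equation}
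where $\mathrm B$ is Euler's beta function. This gives the mean-field value $4/5$ at $d=4$
\cite{garriga}. Near $d=2$, comparison with Eq.~(\ref{exact}) yields
$\rho_\parallel=-\varepsilon+(1-\pi^2/12)\varepsilon^2+O(\varepsilon^3)$. The first term
confirms $c_0=-1$ independently, and the second fixes $c_1+c_3=1-\pi^2/12$.

Combining Eqs.~(\ref{fp}), (\ref{exact}) and (\ref{rhoL}) we arrive at the longitudinal FDR
\begin{equation}
\mathcal X^\infty=\frac12+\frac{5n-9}{16(n-2)}\,\varepsilon
-\left[\frac{5n^2-16n+19}{128(n-2)^2}+\frac14-\frac{\pi^2}{48}
+\frac{K_\parallel}{4(n-2)}\right]\varepsilon^2+O(\varepsilon^3). \label{XL}
\end{equation}
In particular $\mathcal X^\infty-X^\infty=(3n-7)\varepsilon/[16(n-2)]+O(\varepsilon^2)$ is
positive for every $n\ge3$. The two kinds of fluctuations thus have different effective
temperatures $T/X^\infty$ arbitrarily close to two dimensions, as suggested in
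Ref.~\cite{ft} and found near four dimensions in Ref.~\cite{cg07}. For the Heisenberg model
the series read $X^\infty=\frac12+\frac14\varepsilon-0.305\varepsilon^2$ and
$\mathcal X^\infty=\frac12+\frac38\varepsilon-0.362\varepsilon^2$. Their $[1/1]$ Pad\'e
approximants give $0.61$ and $0.69$ at $d=3$. The latter can be compared with the estimate
$0.71$ of Ref.~\cite{cg07}. These extrapolations are not controlled. At $n=\infty$ the same
approximant exceeds the exact value (\ref{sph}) by about $0.03$.

In summary, we have computed the transverse and longitudinal FDRs of the critical $O(n)$
model aging from an ordered state to order $\varepsilon^2$. This extends the known
expansions about two dimensions by one and two orders, respectively. The transverse ratio is
given by the static combination $d/(d+2-\eta)$ up to a two-loop correction, and the response
function violates LSI at the same order. The identities (\ref{exact}), (\ref{D}) and
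(\ref{NNF}) hold to all orders and can serve as the starting point for the next one.

\end{document}
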